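# Amplification without attenuation by interference in random fractal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A fixed network of "and" and "or" gates is constructed which turns $n$ signals of fractal dimension $D$ into a signal of dimension $\min\{1,D_c+n(D-D_c)\}$, for any chosen $D_c\in(0,1)$ and all $D>D_c$. There is no attenuation and no critical number of channels. The law holds for all such signals at once; they need not be random, independent or synchronized. A cascade of $g$ two-input networks, fed by a single channel, has gain $2^g$.*

Stochastic interference was proposed by Svozil, Felix and Ehrenberger in connection with the auditory pathway [1, 2]. A message is carried by the dimension $D$ of a random fractal spike pattern, and $n$ such patterns are merged by an "and" gate. The result has dimension

$$D_{\rm out}=\max\{0,\,1+n(D-1)\},\tag{1}$$

so that variations of $D$ are multiplied by $n$. The scheme has two limitations. The output is weaker than the input, and it dies out at $n_c=1/(1-D)$ channels. Moreover, (1) describes only typical, independent patterns. Identical inputs pass with gain one, and disjoint inputs give nothing.

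Both limitations are removed here by moving the randomness from the signals into the wiring. The single gate is replaced by a layer of "and" gates, attached to the channels along a random fractal and followed by a layer of "or" gates. Once drawn, the network is kept fixed. For every input of dimension $D>D_c$ it gives

$$D_{\rm out}=\min\{1,\,D_c+n(D-D_c)\}.\tag{2}$$

The line (1) pivots about the dimension $1$, above all inputs. The line (2) pivots about a freely chosen dimension below them.

Intersection formulas like (1) are classical. They hold for a random fractal and one fixed set [3, 4], and for two fixed sets in typical relative position [5]. Shmerkin and Suomala made them hold simultaneously over parametrized families of planes, algebraic curves and self-similar sets [6]. They also treated slices of products of independent random fractals [7]. As they point out, no such formula can hold for all sets, since a set misses its complement. The result below holds for all *products* of sets above a dimension threshold. It also determines the dimension of the projected intersection, which is the output. I know of no earlier statement of this kind.

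Two ideas are borrowed. One is to combine a large deviation estimate with a union bound at each scale, as in the work of Peres and Rams [8] and in [6]. The other is the reduction of general distributions to uniform distributions on subsets, which Chor and Goldreich used to extract random bits from two weak sources [9]. Zimand applied such extraction to the algorithmic dimension of two independent sequences [10].

Label the instants of the unit time interval by their binary digits, so that the time axis is $\Sigma=\{0,1\}^{\mathbb N}$, with uniform measure $\lambda$. A *block* $I$ of level $k$ consists of the instants with given first $k$ digits, and has length $|I|=2^{-k}$. At level $k$, a pattern $X\subset\Sigma$ appears as a binary sequence of length $2^k$. Its ones mark the $N_k(X)$ blocks which meet $X$. The Hausdorff dimension $\dim_H$ is computed from covers by blocks.

The network operates at an infinite set $\mathcal K\ni0$ of levels, in which $k^-$ denotes the predecessor of $k$. Call a compact set $X$ *$D$-thin* if, for every $\varepsilon>0$ and all large $K\in\mathcal K$,

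$$N_K(X\cap I)\le 2^{D(K-k)+\varepsilon K}\quad\text{for all blocks $I$ of level }k\in\mathcal K,\ k\le K.\tag{3}$$

A *signal of dimension $D$* is a nonempty set of Hausdorff dimension $D$ which is a countable union of $D$-thin compact sets.

Two choices of $\mathcal K$ are of interest. For the *sparse* choice $\mathcal K=\{0,1!,2!,3!,\dots\}$ one has $K^-/K\to0$, and (3) is equivalent to

$$\limsup_{K\in\mathcal K}K^{-1}\log_2N_K(X)\le D.\tag{4}$$

Every compact set whose Hausdorff and box-counting dimensions both equal $D$ is then a signal of dimension $D$. For the *dense* choice $\mathcal K=\{0,1,2,\dots\}$, (3) holds if the quasi-Assouad dimension of $X$ is at most $D$. This is almost surely the case for recursively generated random fractals of dimension $D$, such as those of [1]; see [11].

A *wiring* for $n\ge2$ channels is a set $R\subset\Sigma^{n+1}$. Its output is

$$R[X_1,\dots,X_n]=\{y:\ (y,x_1,\dots,x_n)\in R\text{ for some }x_1\in X_1,\dots,x_n\in X_n\}.\tag{5}$$

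A *cell* of level $k$ is a product $J\times I_1\times\dots\times I_n$ of blocks of level $k$. Each cell of the wiring is a coincidence detector which takes the "and" of the input bits $I_1,\dots,I_n$. The output bit $J$ is the "or" of the detectors attached to it. The gate of [1] is the diagonal $y=x_1=\dots=x_n$, a wiring of dimension one.

Now fix $D_c\in(0,1)$, and put

$$w=D_c+n(1-D_c)\in(1,n),\qquad\gamma=n+1-w.$$

For every positive $k\in\mathcal K$, retain each cell of level $k$ with probability $p_k=2^{-\gamma(k-k^-)}$, all choices being independent. Let $E_k$ be the union of the retained cells. With all indices in $\mathcal K$, define

$$R^q_k=\bigcap_{q<j\le k}E_j,\qquad R^q=\bigcap_{k\ge q}R^q_k,\qquad R=\bigcup_qR^q,\tag{6}$$

where $R_q^q=\Sigma^{n+1}$. The compact sets $R^q$ increase with $q$. For the dense choice, $R^q$ is fractal percolation of dimension $w$ with the first $q$ deletion steps omitted. Write $Y$ and $Y^q$ for the outputs of $R$ and $R^q$. For $D_1,\dots,D_n\in[0,1]$, let

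$$s=s(D_1,\dots,D_n)=w-\sum_{i=1}^n(1-D_i).\tag{7}$$

**Theorem.** *For any $\mathcal K$, almost surely, the following statements hold for all inputs simultaneously.*

*(a) If the $X_i$ are nonempty countable unions of compact sets, $\dim_HX_i\ge D_i$, and $s>\max_iD_i$, then $\dim_HY\ge\min\{1,s\}$.*

*(b) Let the $X_i$ be compact and $D_i$-thin, and let $q$ be fixed. The number $A_K$ of cells of level $K$ in $R^q_K$ which meet $\Sigma\times X_1\times\dots\times X_n$ satisfies*

$$\limsup_{K\in\mathcal K}K^{-1}\log_2A_K\le\max\{s,D_1,\dots,D_n\}.$$

*(c) If the $X_i$ are signals of dimensions $D_i$ and $s>\max_iD_i$, then $\dim_HY=\min\{1,s\}$.*

Part (c) follows from the other two. Indeed, $N_K(Y^q)\le A_K$, so (b) bounds the Hausdorff dimension of $Y^q$ for thin compact inputs, and $Y$ is a countable union of such outputs.

The proof of (a) and (b) takes four steps. Throughout, for a finite measure $\sigma$ on $\Sigma^{n+1}$, we follow the normalized mass

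$$Z_k(\sigma)=2^{\gamma(k-q)}\sigma(R^q_k),\qquad k\ge q,$$

whose dependence on $q$ is left implicit.

The first step is the only probabilistic one. If $B$ is a binomial variable with mean $a$, then

$$P\big(|\sqrt B-\sqrt a|>\sqrt u\big)\le2e^{-u},\tag{8}$$

an inequality of the type found by Okamoto [12]. To see this, use $\mathbb Ee^{tB}\le\exp[a(e^t-1)]$ with $e^t=x/a$. The tail of $B$ beyond $x$, on either side of $a$, has probability at most $\exp[-(x\ln(x/a)-x+a)]$. The inequality $\ln v\ge1-1/v$, with $v=\sqrt{x/a}$, gives $x\ln(x/a)-x+a\ge(\sqrt x-\sqrt a)^2$. This yields (8).

Call $S=S_0\times\dots\times S_n$ an *$(N,k)$-product* if each $S_i$ is a union of at most $N$ blocks of levels at most $k$. There are at most $2^{(n+1)(k+1)N}$ such products. Fix one of them, fix $q<k$, and condition on the levels before $k$. If $T$ cells of level $k$ lie in $S\cap R^q_{k^-}$, then the number $B$ of those in $S\cap R^q_k$ is binomial with mean $p_kT$. For the uniform measure $\Lambda=\lambda^{n+1}$ restricted to $S$,

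$$Z_k(\Lambda|_S)=2^{-\gamma q-wk}B,\qquad Z_{k^-}(\Lambda|_S)=2^{-\gamma q-wk}p_kT.$$

Put $b=2n+3$ and apply (8) with $u=bkN$. The probability of a failure at level $k$, for some $q$, $N$ and $S$, is at most

$$\sum_{N\ge1}2k\,2^{(n+1)(k+1)N}e^{-bkN}\le\sum_{N\ge1}2k\,e^{-kN}\le4ke^{-k}.$$

This is summable in $k$. By the Borel–Cantelli lemma there is almost surely a $k_*$ such that

$$\Big|\sqrt{Z_k(\Lambda|_S)}-\sqrt{Z_{k^-}(\Lambda|_S)}\Big|^2\le bkN\,2^{-wk}\tag{9}$$

for all $k>q\ge k_*$ in $\mathcal K$, all $N\ge1$, and all $(N,k)$-products $S$. Fix such a realization. Everything that follows is deterministic, which is why no input is exceptional. Since $R^q$ and $R^q_K$ increase with $q$, it suffices to consider $q\ge k_*$.

The second step passes from sets to measures. Let $k>q$ be in $\mathcal K$, let $0\le d_i\le\tau\le1$, and put $s'=s(d_1,\dots,d_n)$. Suppose that the measures $\mu_i$ on $\Sigma$ satisfy

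$$\mu_i(\Sigma)\le1,\qquad\mu_i(I)\le2^{-kd_i}\quad\text{for all blocks $I$ of level }k.\tag{10}$$

Let $V$ be a union of at most $2^{\tau\ell}$ blocks of some level $\ell\ge0$; the case $V=\Sigma$ is included. We claim that $\sigma_V=\lambda|_V\times\mu_1\times\dots\times\mu_n$ obeys

$$\Big|\sqrt{Z_k(\sigma_V)}-\sqrt{Z_{k^-}(\sigma_V)}\Big|\le\eta_k:=\big(2^{n+1}bk\big)^{1/2}\,2^{-(s'-\tau)k/2}.\tag{11}$$

Both masses depend only on the weights of the cells of level $k$. A vector with entries in $[0,1]$ and sum at most an integer $M$ is a convex combination of zero-one vectors with at most $M$ ones, because these are the vertices of the polytope in question. Apply this to the vector $(M_i\mu_i(I))_I$, where $M_i=\lfloor2^{kd_i}\rfloor\ge2^{kd_i}/2$. At level $k$, the measure $\mu_i$ becomes an average of measures $(2^k/M_i)\lambda|_{S_i}$, with $S_i$ a union of at most $M_i$ blocks of level $k$.

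Put $N=\lceil2^{\tau k}\rceil\le2^{\tau k+1}$. If $\ell\le k$, then $V$ is itself a union of at most $N$ blocks of level at most $k$. If $\ell>k$, the vector $(2^k\lambda(V\cap I))_I$ has entries in $[0,1]$ and sum at most $2^{k-(1-\tau)\ell}\le N$. At level $k$, the measure $\lambda|_V$ is then an average of measures $\lambda|_{S_0}$, with $S_0$ a union of at most $N$ blocks of level $k$.

In both cases $\sigma_V$ agrees at level $k$ with an average of measures $c\,\Lambda|_S$, where $S$ is an $(N,k)$-product and

$$c=\prod_i\frac{2^k}{M_i}\le2^n\,2^{k\sum_i(1-d_i)}.$$

By (9), each of these measures satisfies (11), since $c\,bkN2^{-wk}\le\eta_k^2$. The square root of an average is the $L^2$ norm of the square roots. The triangle inequality in $L^2$ therefore carries (11) over to the average, and the claim follows.

The third step proves (a). Choose $0\le d_i<D_i$, or $d_i=0$ if $D_i=0$, so close to $D_i$ that $s'>\max_id_i$. Choose $\tau$ with $\max_id_i<\tau<\min\{1,s'\}$. By Frostman's lemma [5], a compact subset of $X_i$ carries a nonzero measure with $\mu_i(I)\le|I|^{d_i}$ for all blocks; for $d_i=0$ a point mass will do. Thus (10) holds at every level. Since $s'>\tau$, the tail $e(h)=\sum_{j>h}\eta_j$, summed over integers $j$, decays exponentially in $h$.

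Let $m_0=\prod_i\mu_i(\Sigma)>0$, and take $q$ so large that $e(q)\le\sqrt{m_0}/2$. We have $Z_q(\sigma_\Sigma)=m_0$. Summing (11) gives

$$m_0/4\le Z_K(\sigma_\Sigma)\le9m_0/4\qquad\text{for all }K\ge q\text{ in }\mathcal K.$$

A subsequence of the measures $2^{\gamma(K-q)}\sigma_\Sigma|_{R^q_K}$ therefore converges weakly to a nonzero measure carried by $R^q\cap(\Sigma\times X_1\times\dots\times X_n)$. Its first marginal $\nu$ is carried by $Y^q$. Blocks are both open and closed, so $\nu(V)$ is the limit of $Z_K(\sigma_V)$ along this subsequence.

It remains to show that $\nu$ is spread out. Put $\theta=(1-\tau)/(2\gamma)$. Let $V$ be a union of at most $2^{\tau\ell}$ blocks of level $\ell\ge q/\theta$, and let $k$ be the largest element of $\mathcal K$ not exceeding $\theta\ell$. At this early level the trivial bound suffices:

$$Z_k(\sigma_V)\le2^{\gamma k}\lambda(V)\le2^{-(1-\tau)\ell/2}.$$

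All later elements of $\mathcal K$ exceed $\theta\ell$. Summing (11) over them gives

$$\nu(V)\le\big(2^{-(1-\tau)\ell/4}+e(\theta\ell)\big)^2\le C\,2^{-\beta\ell},\tag{12}$$

with $C,\beta>0$ independent of $V$ and $\ell$.

Suppose that $\dim_HY^q<\tau$. For every large $L$, the set $Y^q$ then has a cover by blocks of levels at least $L$ with $\sum|I|^\tau\le1$. At most $2^{\tau\ell}$ of these blocks have level $\ell$. By (12), the total mass of $\nu$ is at most $\sum_{\ell\ge L}C2^{-\beta\ell}$, which tends to zero. This contradiction shows that $\dim_HY\ge\dim_HY^q\ge\tau$. Letting $d_i\to D_i$ and $\tau\to\min\{1,s\}$ proves (a).

The fourth step proves (b). Fix $\varepsilon>0$ and a large $K\in\mathcal K$. Let $\mu_i$ spread the mass $2^{-(D_i+\varepsilon)K}$ uniformly over each block of level $K$ which meets $X_i$. By (3), condition (10) holds with $d_i=D_i$ at all levels $k\le K$ in $\mathcal K$. Apply (11) with $\tau=\max_iD_i$ and $V=\Sigma$. This gives

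$$Z_K(\sigma_\Sigma)\le\Big(1+\sum_{1\le j\le K}\eta_j\Big)^2\le C'K^3\,2^{K\max\{0,\tau-s\}},$$

where $C'$ depends only on $n$. Each of the $A_K$ cells contributes exactly

$$2^{\gamma(K-q)}\,2^{-K}\prod_i2^{-(D_i+\varepsilon)K}=2^{-\gamma q-(s+n\varepsilon)K}$$

to this mass. Hence $A_K\le C'2^{\gamma q}K^3\,2^{(\max\{s,\tau\}+n\varepsilon)K}$. As $\varepsilon$ is arbitrary, the proof is complete. ∎

Often one value of $q$ is enough. Suppose that $s>\max_iD_i$, and that each $X_i$ is compact, is $D_i$-thin, and carries a nonzero measure with $\mu_i(I)=O(|I|^d)$ for every $d<D_i$. Rescaling the $\mu_i$ only rescales $\nu$, so the same $\nu$ satisfies (12) for every $\tau$ close to $\min\{1,s\}$ from below. Thus $\dim_HY^q=\min\{1,s\}$ for all large $q$. For the dense choice of levels, (b) shows that the box-counting dimension of the compact set $Y^q$ has the same value.

Two consequences of the theorem deserve mention. Firstly, for equal input dimensions $s=D_c+n(D-D_c)$, and the condition $s>D$ reads $D>D_c$. This proves (2). Up to saturation,

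$$\Delta D_{\rm out}=n\,\Delta D\qquad\text{and}\qquad D_{\rm out}>D.\tag{13}$$

Given any $D\in(0,1)$ and any $n$, a pivot slightly below $D$ puts the network in this range. There is no critical number of channels. For $D\le D_c$, part (b) gives $D_{\rm out}\le D$, so a weak input cannot produce a spuriously strong output.

The inputs may be correlated in any way, and may even be chosen with knowledge of the wiring. Arbitrary delays of the channels leave the output dimension unchanged. So does the insertion of a spurious $D$-thin pattern, or the loss of spikes, provided that what remains is a signal of dimension $D$.

Secondly, the same signal may be fed to all inputs, and the output may be used again. Take the sparse choice of levels. By (b), (c) and (4), the output for $D>D_c$ is itself a signal, of the dimension given by (2). Let $n=2$, and define

$$X^{(0)}=X,\qquad X^{(g+1)}=R[X^{(g)},X^{(g)}].$$

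Induction on $g$ gives, for every signal $X$ of dimension $D>D_c$,

$$\dim_HX^{(g)}=\min\{1,\,D_c+2^g(D-D_c)\}.\tag{14}$$

For $D\le D_c$, every $X^{(g)}$ is a countable union of $D$-thin sets, and has dimension at most $D$. Thus one channel and $g$ copies of one two-input network give the gain $2^g$. In the scheme of [1], $g$ two-input gates on $g+1$ independent channels give the gain $g+1$, and only while $g+1<n_c$. Near $D=0.8$, for example, that scheme is limited to a gain of about five. With $D_c=0.8$, nine stages of (14) turn the dimensions $0.8001$ and $0.8002$ into $0.8512$ and $0.9024$.

The cost now lies in the wiring. Part (b) with all $X_i=\Sigma$ shows that, for fixed $q$ and sequences of length $m=2^K$, the network has at most $m^{w+o(1)}$ detectors. The gate of [1] has $m$. A stage of the cascade has $w=2-D_c$, and so is of subquadratic size.

At this cost the guarantee (a) cannot be improved. Let $R'$ be any wiring which, like $R$, is a countable union of compact sets of lower box-counting dimension at most $w$. Then:

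*(i) For every $D$ there are signals of dimension $D$ whose output under $R'$ has Hausdorff dimension at most $\max\{0,D_c+n(D-D_c)\}$.*

*(ii) For every $0\le D<D_c$ there are compact inputs of Hausdorff dimension greater than $D$ whose output under $R'$ is empty.*

To prove (i), form $X_i$ by freezing the digits at the positions $j$ with $\lfloor Dj\rfloor=\lfloor D(j-1)\rfloor$ and leaving the other digits free. The frozen values are independent fair bits, also for different $i$. Each $X_i$ is a signal of dimension $D$. A cell of level $k$ meets $\Sigma\times X_1\times\dots\times X_n$ with probability at most $2^{-kn(1-D)}$. A compact piece of $R'$ meets at most $2^{k(w+\varepsilon)}$ cells for infinitely many $k$. At these levels its output occupies, on average, at most $2^{k(s+\varepsilon)}$ blocks. By Fatou's lemma, this output almost surely has dimension at most $\max\{0,s+\varepsilon\}$. Taking all pieces, and a sequence $\varepsilon\to0$, gives (i).

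Statement (ii) follows from a theorem of Denson, Pramanik and Zahl [13, Theorem 1]. Let $W\subset\mathbb R^n$ be a countable union of compact sets of lower box-counting dimension at most $w\in[1,n)$. They construct a Borel set $X\subset[0,1)$ with $\dim_HX\ge(n-w)/(n-1)$ such that no $n$-tuple of distinct points of $X$ lies in $W$. Take for $W$ the projection of $R'$ to the input coordinates, read as real numbers, and note that $(n-w)/(n-1)=D_c$. A compact subset of $X$ carries a Frostman measure of exponent between $D$ and $D_c$. This measure has no atoms, so $X$ contains $n$ disjoint compact sets of dimension greater than $D$. Their binary expansions are the required inputs.

To conclude, the attenuation in (1) belongs to the diagonal wiring and is not a necessary cost of amplifying a dimension. The present results are asymptotic in the resolution, and the number $q$ of omitted levels depends on the mass of the input. The wiring is found by a random construction. Although the output dimension is insensitive to delays, the wiring itself is not invariant under time shifts. It is left open whether (2) can be achieved for all inputs by an explicit network, or by a shift-invariant bank of delay lines and coincidence detectors, which would be closer to the auditory setting.
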